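# Limiting Spectral Distributions of High-Dimensional Random Geometric Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random geometric graphs on the sphere are a basic model for networks with latent high-dimensional features. For $n$ vertices and edge probability $p\to0$ with $np\to\infty$, the adjacency spectrum is known to follow the semicircle law when the dimension $d$ is at least of order $np\log(1/p)$. Cao and Zhu conjectured that this requirement is optimal and asked for the limit in lower dimensions. We determine the limit for every sequence of dimensions. On the scale $\sqrt{np}$ it is always a semicircle law, possibly degenerate, whose variance is an explicit arcsine function of $n$, $p$ and $d$. The conjecture fails for every such sequence $p$. For $p=n^{-1/2}$, the critical dimension is about $4.07\log n$ rather than of order $\sqrt n\log n$. After an explicit change of scale, the standard semicircle law holds as soon as $d\to\infty$, however slowly. For bounded expected degree, $d\to\infty$ is necessary and sufficient for the Erdős–Rényi limit. The main tool is a spectral counterpart of the four-cycle criterion for the asymptotic normality of distance correlation.

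## 1. Introduction

Many networks are formed by joining objects whose latent features are close. The standard model is the random geometric graph (Penrose, 2003). Its high-dimensional version places the vertices uniformly on a sphere (Devroye et al., 2011), and a central question is which features of the graph retain the geometry as the dimension grows. This has been studied for the whole distribution of the graph (Bubeck et al., 2016; Hunter, Milojević and Sudakov, 2026) and for its extreme eigenvalues (Liu et al., 2023; Fernandez and Zhu, 2026).

We consider the empirical distribution of the adjacency eigenvalues. For sparse graphs with diverging degree, Cao and Zhu (2025) proved the semicircle law when $d\ge c\,np\log(1/p)$. They conjectured that this condition is optimal, and they posed the determination of the limit for $d=o(np\log(1/p))$ as an open problem.

Our first contribution is a complete solution of that problem. Theorem 3 gives the limit for arbitrary $d$, and hence a necessary and sufficient condition for the standard semicircle law. Below a critical dimension the limit keeps its shape but loses variance to a vanishing fraction of large eigenvalues. Theorem 2 goes further. It identifies the scale of the bulk even when almost all the variance is lost, and it also covers dense graphs with $d=n^{o(1)}$.

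Our second contribution is the general criterion behind these results. Its idea comes from Gao et al. (2021). They proved a central limit theorem for distance correlation with no relation between sample size and dimension, by treating each observation as a whole and integrating out one observation at a time. In their argument a Lyapunov ratio controls the squared terms, and the mean of a product of kernels around a four-cycle controls the cross terms. Conditions of this type go back to Hall (1984) and de Jong (1987). Theorem 1 shows that the same division works for the resolvent of a kernel matrix, provided that the four-cycle moment is $o(1/n)$ instead of $o(1)$.

The closest work is Cao and Zhu (2025), and our results differ from it in three ways.

1. We impose no lower bound on $d$, and we locate the transition exactly.
2. For bounded degree, we replace their condition $d/\log n\to\infty$ by the optimal condition $d\to\infty$.
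3. Their proof shows that all moments converge. This is false in much of our range, where even the second moment differs from that of the limit.

Table 1 in Section 3.4 summarizes the comparison.

Section 2 introduces the model and reviews the known limits. Section 3 presents the results and some examples, and Section 4 discusses them. The proofs are in Appendices A–C.

## 2. Random geometric graphs and spectral properties

### 2.1. The spherical model

Let $d=d_n\ge2$, and let $X_1,\dots,X_n$ be independent and uniform on $S^d\subset\mathbb R^{d+1}$. (The dimension parameter of Cao and Zhu is our $d+1$.) The geodesic distance between $X_1$ and $X_2$ has density
$$\omega(t)=c_d\sin^{d-1}t,\qquad 0\le t\le\pi,$$
where $c_d\sim\sqrt{d/(2\pi)}$ as $d\to\infty$. Given $p=p_n\in(0,1/2]$, define $r\in(0,\pi/2]$ by $\int_0^r\omega=p$. The adjacency matrix $A$ has zero diagonal and off-diagonal entries
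$$A_{ij}=f(X_i,X_j),\qquad f(x,y)=\mathbf 1\{\operatorname{dist}(x,y)\le r\}.$$

Write $\mu_B$ for the empirical distribution of the eigenvalues of a symmetric matrix $B$. Let $\mathrm{sc}(v)$ be the centered semicircle law with variance $v$, with $\mathrm{sc}(0)=\delta_0$. We measure distances by the Wasserstein metric $W_1$. The statement $\mathbb EW_1(\mu_B,\mu)\to0$ implies that $\mu_B\to\mu$ weakly in probability.

### 2.2. Spectral properties

Suppose first that $p$ is fixed. Then $A$ is an inner-product kernel matrix. When $n$ is proportional to $d$, such matrices have as their limit a free convolution of a Marchenko–Pastur law and a semicircle law (Cheng and Singer, 2013; Do and Vu, 2013). Lu and Yau (2022) and Dubova et al. (2023) treated $n\asymp d^\kappa$ for fixed $\kappa$. These results concern kernels whose variance is carried by polynomials of bounded degree, which excludes $p\to0$.

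For $p\to0$, Cao and Zhu (2025) proved two limits. If $np\to\infty$ and $d\ge c\,np\log(1/p)$, then $\mu_{A/\sqrt{np}}\to\mathrm{sc}(1)$. If $np=\Delta$ is fixed and $d/\log n\to\infty$, then $\mu_A\to\nu_\Delta$. Here $\nu_\Delta$ is the limiting spectral distribution of the Erdős–Rényi graph $G(n,\Delta/n)$ (Khorunzhy, Shcherbina and Vengerovsky, 2004). For results in fixed dimension, see Bordenave (2008) and Adhikari et al. (2022).

## 3. High-dimensional spectral limits

### 3.1. A rescaled adjacency matrix

We use standard facts on spherical harmonics (Dai and Xu, 2013, Chapter 1). The harmonics of degree $k$ form an eigenspace of the negative Laplacian, with eigenvalue $\gamma_k$ and dimension $N_k$, where
$$\gamma_k=k(k+d-1),\qquad M_k:=\sum_{j\le k}N_j=\binom{k+d}{d}+\binom{k+d-1}{d}.$$
The projection on this space has kernel $N_kP_k(\langle x,y\rangle)$, where $P_k$ is a polynomial of degree $k$ with $|P_k|\le P_k(1)=1$ on $[-1,1]$. In $L^2$,
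$$f(x,y)=\sum_{k\ge0}\lambda_kN_kP_k(\langle x,y\rangle),\qquad \lambda_k=\int_0^rP_k(\cos t)\,\omega(t)\,dt. \tag{1}$$
We call $a_k=N_k\lambda_k^2$ the energy at degree $k$. Note that $\sum_ka_k=p$ and $|\lambda_k|\le p$.

Degrees with $M_k\ll n$ contribute a matrix of small rank, and degrees with $M_k\gg n$ should behave like independent noise. This picture is familiar for bounded degrees (Ghorbani et al., 2021; Lu and Yau, 2022). Here the relevant degrees diverge. Put
$$k_n=\min\{k:M_k\ge n\},\qquad \Gamma_n=\gamma_{k_n},\qquad b=(d-1)\cot r,$$
and define the scale $s_n>0$ by
$$s_n^2=\frac{2n\,\omega(r)}{\pi b}\arcsin\Big(1\wedge\frac{b}{2\sqrt{\Gamma_n}}\Big). \tag{2}$$
When $b=0$, this means $s_n^2=n\omega(r)/(\pi\sqrt{\Gamma_n})$. The proof will show that $s_n^2/n$ is asymptotic to the energy above degree $k_n$.

### 3.2. Limiting spectral distributions

We begin with the general criterion. In Theorem 1, $X_1,\dots,X_n$ are i.i.d. elements of any measurable space, and $h$ is a real, symmetric, square-integrable kernel. The space, the law and the kernel may all depend on $n$. Define
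$$H_{ij}=n^{-1/2}h(X_i,X_j)\mathbf 1\{i\ne j\},\qquad v(x)=\mathbb E\,h(x,X_1)^2,$$
$$g(X_1,X_2,X_3,X_4)=h(X_1,X_2)h(X_1,X_3)h(X_2,X_4)h(X_3,X_4).$$

**Theorem 1.** *Assume that, as $n\to\infty$,*
$$\mathbb E|v(X_1)-1|\to0, \tag{3}$$
$$\mathbb E\big[h(X_1,X_2)^2\,\mathbf 1\{|h(X_1,X_2)|>\varepsilon\sqrt n\}\big]\to0\quad\text{for every }\varepsilon>0, \tag{4}$$
$$n\,\mathbb E\,g(X_1,X_2,X_3,X_4)\to0. \tag{5}$$
*Then $\mathbb EW_1(\mu_H,\mathrm{sc}(1))\to0$.*

Conditions (4) and (5) correspond to the two conditions in Theorem 1 of Gao et al. (2021). Semicircle laws of martingale type, such as that of Götze, Naumov and Tikhomirov (2012), require each entry to be centered given the others. Theorem 1 has no such requirement.

One cannot simply apply Theorem 1 to the standardized kernel $(f-p)/\sqrt{p(1-p)}$. The harmonics of degree one alone contribute at least $np^2d\cos^4r$ to the left side of (5), and this may diverge. We apply it instead to the high-degree part of $f$.

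**Theorem 2.** *Assume that $d\to\infty$ and $np\to\infty$. Assume also that $p\to0$ or $\log d=o(\log n)$. Then $s_n\to\infty$ and*
$$\mathbb EW_1\big(\mu_{A/s_n},\mathrm{sc}(1)\big)\to0.$$

For sparse graphs, then, no rate of growth is required of the dimension. The additional assumption cannot be dropped, because a Marchenko–Pastur component appears for fixed $p$ and $d\asymp n$. Since the convergence is in $W_1$, the sum of the absolute eigenvalues of $A$ is $(8/(3\pi)+o_{\mathbb P}(1))\,ns_n$.

We now return to the scale $\sqrt{np}$. The function
$$\Phi(x)=(1+x)\log(1+x)-x\log x$$
increases from $0$ to $\infty$ on $(0,\infty)$. Define $x_n$, $\theta_n$ and $\sigma_n$ by
$$\Phi(x_n)=\frac{\log n}{d},\qquad \theta_n^2=\frac{p^{-2/d}-1}{4x_n(1+x_n)},\qquad \sigma_n^2=\frac2\pi\arcsin(1\wedge\theta_n), \tag{6}$$
with $\theta_n,\sigma_n>0$.

**Theorem 3.** *Assume that $p\to0$ and $np\to\infty$, and let $d=d_n\ge2$ be arbitrary. Then*
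$$\mathbb EW_1\big(\mu_{A/\sqrt{np}},\mathrm{sc}(\sigma_n^2)\big)\to0.$$
*In particular, $\mu_{A/\sqrt{np}}\to\mathrm{sc}(1)$ weakly in probability if and only if $\liminf\theta_n\ge1$.*

The expected second moment of $\mu_{A/\sqrt{np}}$ always tends to one. Thus a share $1-\sigma_n^2$ of it is carried by $o(n)$ eigenvalues. Appendix B shows that $\theta_n\ge1$ exactly when $d\ge d_*$, where the critical dimension $d_*$ is the unique positive root of
$$d_*\,\Phi\big((p^{-1/d_*}-1)/2\big)=\log n. \tag{7}$$

### 3.3. Some specific examples

We evaluate (6) in three regimes, always assuming that $p\to0$ and $np\to\infty$. The first is that of polynomial degree.

**Proposition 1.** *Let $p=n^{-\alpha}$ with $0<\alpha<1$, and let $d/\log n\to c\in(0,\infty)$. If $\Phi(x)=1/c$, then*
$$\theta_n^2\to\frac{e^{2\alpha/c}-1}{4x(1+x)}.$$
*The limit of $\mu_{A/\sqrt{np}}$ is $\mathrm{sc}(1)$ if and only if $c\ge c(\alpha)$, where $c(\alpha)$ is the unique root of $c\,\Phi((e^{\alpha/c}-1)/2)=1$.*

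For example, $c(1/2)\approx4.07$. For smaller degrees, the answer involves $n$ and $p$ only through $np$.

**Proposition 2.** *Let $\log(np)=o(\log n)$ and $d/\log(np)\to c\in(0,\infty)$. Then $\theta_n\to e^{1-1/c}/2$. The limit of $\mu_{A/\sqrt{np}}$ is $\mathrm{sc}(1)$ if and only if $c\ge1/(1-\log2)\approx3.26$.*

When $np=\log n$, the transition is therefore at about $3.26\log\log n$, whereas the conjectured scale is $\log^2n$. The last example shows that the conjectured scale is never the correct one.

**Proposition 3.** *If $d/\log n\to\infty$, then*
$$\theta_n^2\sim\frac{\log(1/p)\,\log(d/\log n)}{2\log n}.$$
*Moreover, for every fixed $a>0$, the condition $d\ge(np)^a$ alone implies that $\mu_{A/\sqrt{np}}\to\mathrm{sc}(1)$.*

### 3.4. Bounded expected degree

In high dimensions, geometric graphs of bounded degree are locally tree-like, a phenomenon known from continuum percolation (Penrose, 1996). It gives the following sharp statement.

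**Theorem 4.** *Assume that $np\to\Delta\in(0,\infty)$. Then $\mu_A\to\nu_\Delta$ weakly in probability if and only if $d\to\infty$.*

**Table 1.** Comparison for $p\to0$.

| Question | Cao and Zhu (2025) | This paper |
|---|---|---|
| Limit $\mathrm{sc}(1)$ on the scale $\sqrt{np}$ | if $d\ge c\,np\log(1/p)$ | if and only if $\liminf\theta_n\ge1$ |
| Limit in lower dimensions | open | $\mathrm{sc}(\sigma_n^2)$ for all $d\ge2$ |
| Bulk scale when $\sigma_n\to0$ | no result | $s_n$, whenever $d\to\infty$ |
| Limit $\nu_\Delta$ for bounded degree | if $d/\log n\to\infty$ | if and only if $d\to\infty$ |

## 4. Discussions

For sparse graphs with diverging degree, the shape and the width of the bulk respond differently to the dimension. The shape is semicircular whenever $d\to\infty$. The width agrees with that of the Erdős–Rényi graph only when the first $n$ spherical harmonics carry a negligible share of the energy of a cap.

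We have not obtained rates of convergence. Our results do not describe the eigenvalues outside the bulk, nor scales finer than $\sqrt{np}$ when $d$ is bounded. Theorem 1 uses no symmetry of the latent space, so it can be applied in other geometries once the energy distribution of the kernel is known.

## Appendix A. Proofs of main results

The lemmas used here are proved in Appendix C. Positive constants $c$ and $C$ do not depend on $n$, $d$ or $p$, unless $d$ has been fixed. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_*$ for the nuclear norm.

### A.1. Proof of Theorem 1

We split the quadratic form in the Schur complement formula into squared terms and cross terms. The cross terms are handled by integrating out a second observation.

Fix $z$ with $\operatorname{Im}z\ge2$. Constants may depend on $z$. Let $m$ be the Stieltjes transform of $\mathrm{sc}(1)$ at $z$, so that $m=-1/(z+m)$ and $|m|\le1/2$. Let $R=(H-z)^{-1}$. Let $G$ and $G'$ be the resolvents of the principal submatrices of $H$ with indices $\{2,\dots,n\}$ and $\{3,\dots,n\}$. All three have norm at most $1/2$.

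Put $w=(H_{1j})_{j\ge2}$ and $q=w^TGw$. Then $R_{11}=-1/(z+q)$, so
$$|R_{11}-m|=|R_{11}m(q-m)|\le|q-m|/4. \tag{A.1}$$
Write
$$q=\sum_jw_j^2G_{jj}+Q,\qquad Q=\sum_jw_jy_j,\qquad y_j=\sum_{k\ne j}G_{jk}w_k.$$
We have $|y|\le|w|$, $|Gw|\le|w|$ and $\mathbb E|w|^2\le\mathbb Eh^2\le C$.

*Step 1: the squared terms.* Given $X_1$, the variables $w_j^2\mathbf 1\{|w_j|\le\varepsilon\}$ are independent, and their variances sum to at most $\varepsilon^2v(X_1)$. Hence
$$\mathbb E\big||w|^2-(1-n^{-1})v(X_1)\big|\le C\varepsilon+2\,\mathbb E\big[h^2\mathbf 1\{|h|>\varepsilon\sqrt n\}\big].$$
By (3) and (4), it follows that
$$\mathbb E\big||w|^2-1\big|\to0. \tag{A.2}$$

The matrix $R-((-z^{-1})\oplus G)$ has rank at most two and norm at most one. Thus $\sum_{j\ge2}|R_{jj}-G_{jj}|\le2$, and exchangeability gives $\mathbb E|R_{22}-G_{22}|\le2/(n-1)$. Since $G$ does not depend on $X_1$, we obtain from (A.2), (3) and (A.1) that
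$$\mathbb E\Big|\sum_jw_j^2G_{jj}-m\Big|\le\mathbb E\big[v(X_2)|G_{22}-m|\big]+o(1)\le\tfrac14\mathbb E|q-m|+o(1). \tag{A.3}$$

*Step 2: removing a second observation.* Fix a bounded Lipschitz function $\psi:\mathbb C\to\mathbb C$, on which constants may now depend. In this step and the next we prove that
$$\mathbb E[Q\psi(q)]=(n-1)\,\mathbb E[w_2y_2\psi(q)]\to0. \tag{A.4}$$
Let $u=(H_{2k})_{k\ge3}$, $w'=(w_k)_{k\ge3}$ and $q'=w'^TG'w'$. Block inversion gives
$$G_{22}=-\frac1{z+u^TG'u},\qquad y_2=-G_{22}\,u^TG'w',\qquad q-q'=\frac{(Gw)_2^2}{G_{22}}. \tag{A.5}$$

On the event $\mathcal E=\{|w_2|\le\varepsilon,\ |u|^2\le2\}$ we have $|G_{22}|^{-1}\le|z|+1$. On this event, therefore,
$$|\psi(q)-\psi(q')|\le C|q-q'|^{1/2}\le C|(Gw)_2|.$$
By exchangeability,
$$(n-1)\,\mathbb E\big[|w_2y_2|\,|\psi(q)-\psi(q')|\,\mathbf 1_{\mathcal E}\big]\le C\varepsilon\,\mathbb E\big[|y|\,|Gw|\big]\le C\varepsilon.$$

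By the Cauchy–Schwarz inequality, the same expression on $\mathcal E^c$ is at most $C(n\,\mathbb E[w_2^2\mathbf 1_{\mathcal E^c}])^{1/2}$. Since $u$ does not depend on $X_1$,
$$n\,\mathbb E[w_2^2\mathbf 1_{\mathcal E^c}]\le\mathbb E\big[h^2\mathbf 1\{|h|>\varepsilon\sqrt n\}\big]+\mathbb E\big[v(X_2)\mathbf 1\{|u|^2>2\}\big].$$
This tends to zero by (3), (4) and (A.2), because $\mathbb P(|u|^2>2)\le\mathbb P(|w|^2>2)$. As $\varepsilon$ is arbitrary, we may replace $\psi(q)$ by $\psi(q')$ in $(n-1)\mathbb E[w_2y_2\psi(q)]$.

*Step 3: the four-cycle bound.* Let $T$ be the integral operator with kernel $h$. Then $\mathbb Eg=\operatorname{tr}T^4$, so $\delta_n:=(n\operatorname{tr}T^4)^{1/4}\to0$. Write $h=h_0+h_1$, where $h_1$ collects the terms of the spectral expansion whose eigenvalues exceed $\delta_n/\sqrt n$ in modulus. If $T_0$ is the operator with kernel $h_0$, then
$$n\|T_0\|^2\le\delta_n^2,\qquad \mathbb Eh_1^2\le n\delta_n^{-2}\operatorname{tr}T^4=\delta_n^2.$$
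Split the factor $w_2$ in $(n-1)\mathbb E[w_2y_2\psi(q')]$ accordingly. The part containing $h_1$ is at most $C(\mathbb Eh_1^2)^{1/2}(\mathbb E|y|^2)^{1/2}\le C\delta_n$ in modulus.

For the other part, fix $X_3,\dots,X_n$ and regard $G_{22}$ as a function $G_{22}(x)$ of $X_2=x$. Put $\xi_k(x)=G_{22}(x)h(x,X_k)$ for $k\ge3$. Neither $q'$ nor $G'w'$ depends on $X_2$. Using (A.5) and integrating over $X_2$, we find that this part equals
$$-\frac{n-1}{n}\,\mathbb E\Big[\psi(q')\sum_{k\ge3}(T_0\xi_k)(X_1)\,(G'w')_k\Big].$$
The functions $\xi_k$ do not depend on $X_1$. Hence
$$\sum_{k\ge3}\mathbb E|(T_0\xi_k)(X_1)|^2\le\|T_0\|^2\sum_{k\ge3}\mathbb E\,v(X_k)\le C\delta_n^2.$$
The Cauchy–Schwarz inequality now proves (A.4).

*Step 4: conclusion.* For $\delta>0$, take $\psi(\zeta)=\overline{(\zeta-m)}/\max(\delta,|\zeta-m|)$. Then $|\psi|\le1$, and $(q-m)\psi(q)$ is real and at least $|q-m|-\delta$. By (A.3) and (A.4),
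$$\mathbb E|q-m|\le\delta+\tfrac14\mathbb E|q-m|+o(1).$$
Thus $\mathbb E|q-m|\to0$. By (A.1) and exchangeability, $\mathbb E|n^{-1}\operatorname{tr}R-m|\to0$ whenever $\operatorname{Im}z\ge2$. The continuity theorem for Stieltjes transforms gives $\mu_H\to\mathrm{sc}(1)$ weakly in probability.

Finally, $\mathbb E\int x^2\,d\mu_H\le C$. The expected absolute difference of the two distribution functions at $x$ is therefore at most $C(1\wedge x^{-2})$, and it tends to zero for each $x$. Its integral is $\mathbb EW_1(\mu_H,\mathrm{sc}(1))$, so dominated convergence finishes the proof. ∎

### A.2. Proof of Theorem 2

We divide the degrees into a low, an intermediate and an upper range. The first two are negligible in nuclear norm, and Theorem 1 applies to the third.

For a set $J$ of degrees, let $f_J$ be the corresponding part of (1), and let $a(J)=\sum_{k\in J}a_k$. Let $A_J$ have zero diagonal and off-diagonal entries $f_J(X_i,X_j)$.

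*Step 1: normalization.* Put $\tau=s_n^2/n$ and $\ell=\max(b^2,\Gamma_n)$. Arguing along subsequences, we may assume that
$$b/\sqrt\ell\to\beta,\qquad\Gamma_n/\ell\to t_0,\qquad\max(\beta^2,t_0)=1,$$
and that $k_n$ either is bounded or tends to infinity.

Since $\sqrt d\langle X_1,X_2\rangle$ is asymptotically standard normal, $p\to0$ implies $d\cos^2r\to\infty$. Since $M_k\le(d+2)^k$, the condition $\log d=o(\log n)$ implies $k_n\to\infty$. In both cases,
$$\frac{\ell\sin^2r}{d}\ge\max\Big\{\frac{(d-1)^2}{d}\cos^2r,\ k_n\sin^2r\Big\}\to\infty,$$
so Lemma 3 applies. If $k_n$ is bounded, then $p\to0$ and $\Gamma_n/b^2\le C/(d\cos^2r)\to0$, so that $t_0=0$.

With $\Psi$ defined in (C.3), formula (2) reads $\tau=\omega(r)\ell^{-1/2}\Psi_{b/\sqrt\ell}(\Gamma_n/\ell)$. Therefore
$$\tau\sim\Psi_\beta(t_0)\,\frac{\omega(r)}{\sqrt\ell},\qquad 0<\Psi_\beta(t_0)<\infty. \tag{A.6}$$

*Step 2: the three ranges.* Let $\varepsilon=(d\wedge n)^{-1/2}$, and set
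$$k_-=\max\{k:M_k\le\varepsilon n\},\qquad k_+=\min\{k:M_k\ge n/\varepsilon\}.$$
Then $0\le k_-<k_n\le k_+$. The ratios $M_{k_n-1}/M_{k_-+1}$ and $M_{k_+-1}/M_{k_n}$ are both less than $1/\varepsilon$. Since $1/(\varepsilon d)\le\varepsilon$, Lemma 5 gives
$$k_n-k_-\le2+\varepsilon k_n,\qquad k_+-k_n\le1+\varepsilon k_+.$$
It follows that
$$\gamma_{k_\pm}/\ell\to t_0,\qquad\gamma_{k_-+1}\asymp\Gamma_n,\qquad\text{and}\quad\gamma_{k_-}\asymp\Gamma_n\ \text{ if }k_-\ge1. \tag{A.7}$$
For the first assertion, note that $k_\pm/k_n\to1$ if $k_n\to\infty$, while $\gamma_{k_\pm}=O(\Gamma_n)=o(\ell)$ if $k_n$ is bounded.

Let $L=\{0,\dots,k_-\}$ and $U=\{k>k_+:\gamma_k>\ell/8\}$, and let $I$ be the set of remaining degrees. We claim that
$$a(U)\sim\tau,\qquad a(I)=o(\tau). \tag{A.8}$$
Lemma 3 gives $a(U)\sim\omega(r)\ell^{-1/2}\Psi_\beta(t_0\vee\frac18)$. If $t_0<1/8$, then $\beta=1$, and $\Psi_1=1$ on $[0,1/4]$. So $a(U)\sim\tau$ in all cases.

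If $t_0>0$, Lemma 3 and (A.7) also give $a(I\cup U)\sim\tau$. If $t_0=0$, then $a(I\cup U)\le p\le\omega(r)/b\sim\tau$ by (C.1). This proves (A.8).

*Step 3: the scale diverges.* Consider the cap of measure $p'=\min\{p,1/(2\varepsilon n)\}$, and mark its quantities by primes. We have $a'(L)\le M_{k_-}p'^2\le p'/2$. Thus the function in Lemma 2 satisfies $F'(\gamma_{k_-+1})\ge p'/4$. Since $r'\le r\le\pi/2$, we have $\omega(r')\le\omega(r)$ and $b'\ge b$. Lemma 2, (A.6) and (A.7) yield
$$\frac{p'}4\le\frac{\omega(r)}{(b^2+4\gamma_{k_-+1})^{1/2}}\le C\tau.$$
Hence $s_n^2\ge c\min\{np,1/\varepsilon\}\to\infty$.

*Step 4: the low degrees.* If $k_-\ge1$, Lemma 2, (A.6) and (A.7) give
$$\sum_{k\le k_-}a_k\gamma_k\le2\gamma_{k_-}F(\gamma_{k_-})\le C\gamma_{k_-}\tau.$$
By the Cauchy–Schwarz inequality and Lemma 5,
$$\sum_{k\in L}N_k|\lambda_k|\le p+\Big(\sum_{k=1}^{k_-}a_k\gamma_k\Big)^{1/2}\Big(\sum_{k=1}^{k_-}\frac{N_k}{\gamma_k}\Big)^{1/2}\le1+C\sqrt{\varepsilon n\tau}=o(s_n). \tag{A.9}$$
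The final bound also holds when $k_-=0$. Lemma 1, (A.8) and (A.9) now show that
$$\mathbb EW_1(\mu_{A/s_n},\mu_{A_U/s_n})\to0. \tag{A.10}$$

*Step 5: the upper degrees.* We apply Theorem 1 to $h=f_U/\sqrt\tau$, for which $H=A_U/s_n$. By rotation invariance, $v$ is the constant $a(U)/\tau$. Thus (3) follows from (A.8).

Next, $f_U=(f-f_L)-f_I$, and $\sup|f-f_L|=o(s_n)$ by (A.9) and Step 3. Fix $\delta>0$. For large $n$, the inequality $|f_U|>\delta s_n$ forces $|f_U|\le2|f_I|$. Therefore
$$\mathbb E\big[h^2\mathbf 1\{|h|>\delta\sqrt n\}\big]\le4a(I)/\tau\to0,$$
which is (4).

Finally, let $k\in U$. Then $\gamma_k\ge k\sqrt{\ell/8}$, so Lemma 4 and (A.6) give $a_k\le C\tau d/k$. We also have $a_k\le a(U)\le C\tau$. By Lemma 5, $N_k\ge M_kd/(k+d)$. Combining these bounds,
$$\lambda_k^2=\frac{a_k}{N_k}\le\frac{C\tau}{M_k}\le\frac{C\varepsilon\tau}{n}.$$
Consequently,
$$n\,\mathbb Eg=\frac n{\tau^2}\sum_{k\in U}N_k\lambda_k^4\le C\varepsilon\,\frac{a(U)}\tau\to0,$$
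which is (5). Theorem 1 and (A.10) give the result. ∎

### A.3. Proof of Theorem 3

We may assume that $d\to\infty$ or that $d$ is constant.

*Case 1: $d\to\infty$.* By (2) and (C.4),
$$\frac{s_n^2}{np}=\frac2\pi\arcsin\Big(1\wedge\frac b{2\sqrt{\Gamma_n}}\Big)+o(1).$$
In view of Theorem 2, it suffices to show that $b/(2\sqrt{\Gamma_n})$ may be replaced here by $\theta_n$.

Put $y=-\log\sin r$, so that $y\ge\frac12\cos^2r$. By (C.4) and $d\cos^2r\to\infty$,
$$\log(1/p)=dy+\log(\sqrt d\cos r)+O(1)=dy+o\big(d(y\wedge1)\big).$$
It follows that
$$p^{-2/d}-1\sim e^{2y}-1=\cot^2r. \tag{A.11}$$

Suppose that $k_n\to\infty$. By Stirling's formula, uniformly in $k\ge1$,
$$\log M_k=d\,\Phi(k/d)+O\big(1+\log(k\wedge d)\big).$$
Since $\Phi'(x)=\log(1+1/x)$, multiplying $k$ by $1\pm\delta$, with $0<\delta<1$, changes $d\,\Phi(k/d)$ by at least $c\delta(k\wedge d)$. This dominates the error term. The inequalities $\log M_{k_n-1}<d\,\Phi(x_n)\le\log M_{k_n}$ therefore imply $dx_n\sim k_n$. Hence $\Gamma_n\sim d^2x_n(1+x_n)$, and (A.11) gives $b/(2\sqrt{\Gamma_n})\sim\theta_n$.

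Suppose instead that $k_n\le k$ for a fixed $k$. For $d\ge k+1$,
$$\log n\le\log M_k\le d\,\Phi(k/d)+\log2\le d\,\Phi((k+1)/d),$$
so $x_n\le(k+1)/d$. Both $\theta_n$ and $b/(2\sqrt{\Gamma_n})$ are then at least $c\sqrt d\cot r$, which tends to infinity. Every subsequence has a further subsequence of one of these two types, so Case 1 is proved.

*Case 2: $d$ is constant.* Here $x_n\asymp n^{1/d}$, so $\theta_n\le C(np)^{-1/d}\to0$. Fix $\delta>0$ and let $K=\lceil(\delta n)^{1/d}\rceil$. For large $n$,
$$\sum_{k\le K}N_k|\lambda_k|\le\sqrt{M_Kp}\le C\sqrt{\delta np}.$$
Since $\omega(r)\le Cp^{1-1/d}$, Lemma 4 gives
$$\sum_{k>K}a_k\le C\omega(r)/K\le Cp\,(\delta np)^{-1/d}=o(p).$$
By Lemma 1, $\limsup\mathbb EW_1(\mu_{A/\sqrt{np}},\delta_0)\le C\sqrt\delta$. Letting $\delta\to0$ completes the proof. ∎

### A.4. Proof of Theorem 4

*Sufficiency.* Let $d\to\infty$. We first show that short cycles are rare. Write $p(t)$ for the measure of a cap of radius $t$, and define $r'$ by $\cos r'=\cos r/\cos(r/4)$. Since $\cos r\le\cos^2(r/2)$, we have $r/2\le r'\le r$. Moreover,
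$$r-r'\ge\frac{\cos r'-\cos r}{\sin r}\ge\frac{r^2\cot r}{32},$$
so $b(r-r')\ge(d-1)\cos^2r/32\to\infty$. By (C.1) and (C.4),
$$p(r')\le\frac{\omega(r)}b\,e^{-b(r-r')}=o(p).$$

If $\operatorname{dist}(x,y)\ge r/2$, then $|x+y|\le2\cos(r/4)$. Every common neighbor $\zeta$ of $x$ and $y$ satisfies $\langle\zeta,x+y\rangle\ge2\cos r$. The set of common neighbors therefore has measure at most $p(r')$.

Fix $l\ge3$. The path $1,2,\dots,l-1$ is present with probability $p^{l-2}$. Given this event and $X_1$, the point $X_{l-1}$ has density at most $1/p$. It thus lies within distance $r/2$ of $X_1$ with probability at most $p(r')/p$. Hence
$$\mathbb P(\text{the cycle }1,2,\dots,l\text{ is present})\le2p^{l-2}p(r')=o(p^{l-1}). \tag{A.12}$$

Now expand $n^{-1}\mathbb E\operatorname{tr}A^j$ over closed walks, grouped by their pattern of repeated vertices. There are at most $j^j$ patterns. A pattern with $s$ distinct vertices contributes $(n-1)\cdots(n-s+1)$ times the probability that its underlying simple graph is present.

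Integrating out leaves shows that this probability is $p^{s-1}$ for a tree, and hence at most $p^{s-1}$ in general. If the graph contains a cycle, apply (A.12) to a connected unicyclic spanning subgraph to obtain $o(p^{s-1})$. The same statements hold for $G(n,p)$. The expected moments of the two models therefore have the same limits, which are bounded by $(Cj)^j$. By Carleman's condition, $\mathbb E\mu_A\to\nu_\Delta$.

Resampling one point changes $A$ by a matrix of rank at most two. It thus changes each value of the distribution function of $\mu_A$ by at most $2/n$. The Efron–Stein inequality bounds the variance of that value by $2/n$, and convergence in probability follows.

*Necessity.* Suppose that $d$ is constant along a subsequence. The expected fourth moments remain bounded, by the bound $p^{s-1}$ above. Convergence to $\nu_\Delta$ would therefore force $n^{-1}\mathbb E\operatorname{tr}A^3\to0$, since a tree has no closed walk of length three. But $p(r/2)\ge2^{-d}p$, and two points within distance $r/2$ of $X_1$ form a triangle with it. Thus
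$$\liminf n^{-1}\mathbb E\operatorname{tr}A^3\ge4^{-d}\Delta^2>0$$
along the subsequence, which is a contradiction. ∎

## Appendix B. Proofs of Propositions 1–3

Put $\Lambda=\log(1/p)$ and $\widetilde\Phi(y)=\Phi((e^y-1)/2)$. Since $4x(1+x)=(1+2x)^2-1$, definition (6) gives
$$\theta_n\ge1\iff d\,\widetilde\Phi(\Lambda/d)\ge\log n. \tag{B.1}$$
We have $\widetilde\Phi(0)=0$, and $\widetilde\Phi'(y)=e^y\operatorname{artanh}(e^{-y})$ decreases strictly from $\infty$ to $1$. Hence $d\,\widetilde\Phi(\Lambda/d)$ increases strictly from $\Lambda$ to $\infty$ as $d$ runs through $(0,\infty)$. This proves the assertion accompanying (7) whenever $np>1$.

### B.1. Proof of Proposition 1

We have $x_n\to x$ and $p^{-2/d}\to e^{2\alpha/c}$, which gives the limit of $\theta_n^2$. This limit is at least one if and only if $c\,\widetilde\Phi(\alpha/c)\ge1$. The left side increases strictly in $c$ from $\alpha$ to $\infty$, so Theorem 3 gives the conclusion. ∎

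### B.2. Proof of Proposition 2

Here $d=o(\log n)$ and $\Lambda\sim\log n$, so $x_n\to\infty$ and $p^{-1/d}\to\infty$. Since $\Phi(x)=1+\log x+o(1)$ as $x\to\infty$, we obtain $x_n\sim n^{1/d}/e$. Thus
$$\theta_n\sim\frac e2\,(np)^{-1/d}\to\frac{e^{1-1/c}}2,$$
and Theorem 3 applies. ∎

### B.3. Proof of Proposition 3

If $d/\log n\to\infty$, then $x_n\to0$ and $p^{-2/d}-1\sim2\Lambda/d$. Since $\Phi(x)\sim x\log(1/x)$ as $x\to0$, we have $dx_n\sim\log n/\log(d/\log n)$. This proves the first assertion.

Now let $d\ge(np)^a$. The function $\widetilde\Phi(y)-y$ is increasing and concave, so it is at least $c_0(y\wedge1)$ with $c_0=\widetilde\Phi(1)-1>0$. By (B.1), $\theta_n\ge1$ whenever $c_0(\Lambda\wedge d)\ge\log(np)$. This covers all large $n$ with $\log(np)\le c_0\Lambda$.

For the remaining $n$, we have $\log n\le(1+1/c_0)\log(np)\le C\log d$. Along these $n$, the first assertion gives $\theta_n^2\ge c\Lambda\to\infty$. Theorem 3 completes the proof. ∎

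## Appendix C. Some key lemmas and their proofs

### C.1. Lemma 1 and its proof

**Lemma 1.** *For symmetric $n\times n$ matrices $B$ and $B'$, we have $W_1(\mu_B,\mu_{B'})\le n^{-1}\|B-B'\|_*$. For every set $J$ of degrees,*
$$n^{-1}\mathbb E\|A_J\|_*\le\min\Big\{\sqrt{n\,a(J)},\ 2\sum_{k\in J}N_k|\lambda_k|\Big\}.$$

*Proof.* The first assertion is the Lidskii–Mirsky inequality (Bhatia, 1997). The first bound on $A_J$ follows from $\|A_J\|_*\le\sqrt n\|A_J\|_F$ and $\mathbb E\|A_J\|_F^2\le n^2a(J)$.

For the second bound, the matrix $(P_k(\langle X_i,X_j\rangle))_{i,j}$ is positive semidefinite with unit diagonal. After its diagonal is removed, its nuclear norm is at most $2n$. Multiply by $N_k|\lambda_k|$ and sum over $k\in J$. ∎

### C.2. Lemma 2 and its proof

The next two lemmas describe the energy of a cap. The connection between the high frequencies of an indicator and the perimeter of the set is classical; see Ledoux (1994) for its semigroup form. We need a version that is uniform in the dimension and retains the dependence on $b$.

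Since $\log\omega$ is concave, with derivative $b$ at $r$,
$$\omega(t)\le\omega(r)e^{b(t-r)},\qquad\text{and hence}\quad p\le\omega(r)/b\ \text{ if }b>0. \tag{C.1}$$

**Lemma 2.** *For all $s>0$,*
$$F(s):=\sum_ka_k\frac{\gamma_k}{\gamma_k+s}\le\frac{\omega(r)}{\sqrt{b^2+4s}}.$$

*Proof.* Minimize $\|\varphi-\mathbf 1_{\rm cap}\|_2^2+s^{-1}\|\nabla\varphi\|_2^2$ over $\varphi\in H^1(S^d)$, separately in each degree. The minimum is $F(s)$, and the minimizer depends only on the distance from the center of the cap. Thus
$$F(s)=\min_\varphi\int_0^\pi\big[(\varphi-\mathbf 1_{[0,r]})^2+s^{-1}\varphi'^2\big]\,\omega\,dt. \tag{C.2}$$

Let $\kappa_\pm=(\sqrt{b^2+4s}\pm b)/2$, so that $\kappa_+\kappa_-=s$, and let $\rho=\kappa_-/(\kappa_++\kappa_-)$. Take
$$\varphi(t)=\begin{cases}1-(1-\rho)e^{\kappa_-(t-r)},&t\le r,\\ \rho\,e^{-\kappa_+(t-r)},&t>r.\end{cases}$$
Use (C.1) and extend the integral to $\mathbb R$. This gives
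$$F(s)\le\omega(r)\Big(\frac{(1-\rho)^2}{\kappa_+}+\frac{\rho^2}{\kappa_-}\Big)=\frac{\omega(r)}{\kappa_++\kappa_-},$$
as claimed. ∎

### C.3. Lemma 3 and its proof

For $\beta,t\ge0$, not both zero, define
$$\Psi_\beta(t)=\frac1\pi\int_0^\infty\frac{\mathbf 1\{y^2+\beta^2/4>t\}}{y^2+\beta^2/4}\,dy=\frac2{\pi\beta}\arcsin\Big(1\wedge\frac\beta{2\sqrt t}\Big). \tag{C.3}$$
The boundary values are $\Psi_0(t)=1/(\pi\sqrt t)$ and $\Psi_\beta(0)=1/\beta$. The function is positive and jointly continuous.

**Lemma 3.** *Let $\ell=\ell_n$ satisfy $\ell\sin^2r/d\to\infty$ and $b/\sqrt\ell\to\beta<\infty$. Then, locally uniformly in $t>0$,*
$$\frac{\sqrt\ell}{\omega(r)}\sum_{k:\,\gamma_k>t\ell}a_k\to\Psi_\beta(t).$$
*In particular, if $d\to\infty$ and $p\to0$, then*
$$p\sim\omega(r)/b. \tag{C.4}$$

*Proof.* We first show that, for each $s>0$,
$$\frac{\sqrt\ell}{\omega(r)}F(s\ell)\to\frac1{\sqrt{\beta^2+4s}}. \tag{C.5}$$
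Lemma 2 gives the upper bound.

For the lower bound, put $V(y)=\omega(r+y/\sqrt\ell)/\omega(r)$. Since $\sqrt\ell\sin r\to\infty$, the domain of $V$ eventually contains any given compact set. We have $V(0)=1$ and $(\log V)'(0)\to\beta$, while
$$(\log V)''(y)=-\frac{d-1}{\ell\sin^2(r+y/\sqrt\ell)}\to0$$
locally uniformly. Thus $V\to e^{\beta y}$ and $V'/V\to\beta$ locally uniformly.

By (C.2), the left side of (C.5) is the minimum of $\int[\eta^2+s^{-1}\varphi'^2]V\,dy$, where $\eta=\varphi-\mathbf 1\{y\le0\}$. Let $\chi$ be Lipschitz with compact support. Integration by parts gives
$$-\int\varphi'\chi V=\chi(0)+\int\eta\,(\chi V)'.$$
We also have the pointwise inequalities
$$s^{-1}\varphi'^2\ge-2\varphi'\chi-s\chi^2,\qquad \eta^2V+2\eta(\chi V)'\ge-\frac{[(\chi V)']^2}{V}.$$
The minimum is therefore at least $2\chi(0)-\int[s\chi^2+(\chi'+\chi V'/V)^2]V$. This converges to
$$2\chi(0)-\int\big[s\chi^2+(\chi'+\beta\chi)^2\big]e^{\beta y}\,dy. \tag{C.6}$$

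Now let $\kappa_\pm=(\sqrt{\beta^2+4s}\pm\beta)/2$ and $\rho=1/(\kappa_++\kappa_-)$. Consider the function equal to $\rho e^{\kappa_-y}$ for $y\le0$ and to $\rho e^{-\kappa_+y}$ for $y>0$. For this function, (C.6) equals
$$2\rho-\rho^2(\kappa_++\kappa_-)=(\beta^2+4s)^{-1/2}.$$
The integrand decays exponentially, so smooth cutoffs of the function give values arbitrarily close to this one. This proves (C.5).

Next, consider the finite measures on $[0,\infty]$
$$\Pi_n=\frac{\sqrt\ell}{\omega(r)}\sum_ka_k\frac{\gamma_k}{\gamma_k+\ell}\,\delta_{\gamma_k/\ell}.$$
Let $\Pi$ be the image of the measure $dy/[\pi(1+y^2+\beta^2/4)]$ on $(0,\infty)$ under $y\mapsto y^2+\beta^2/4$. Relation (C.5) says that
$$\int\frac{1+x}{s+x}\,d\Pi_n(x)\to\int\frac{1+x}{s+x}\,d\Pi(x)\qquad\text{for all }s>0.$$
These test functions include the constant one. Their span is dense in $C[0,\infty]$, because a signed measure that annihilates them has zero total mass and zero Stieltjes transform. Hence $\Pi_n\to\Pi$ weakly.

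The measure $\Pi$ has no atoms, so we may integrate $(1+1/x)\mathbf 1\{x>t\}$. This gives the stated limit. The convergence is locally uniform because the functions are monotone in $t$ and the limit is continuous.

Finally, if $d\to\infty$ and $p\to0$, then $d\cos^2r\to\infty$, so $\ell=b^2$ is admissible. Taking $t=1/4$ gives $p\ge(1-o(1))\omega(r)/b$. Together with (C.1), this proves (C.4). ∎

### C.4. Lemma 4 and its proof

**Lemma 4.** *There is an absolute constant $C$ such that $a_k\le Cd\,\omega(r)/\gamma_k$ for all $k\ge1$.*

*Proof.* We use the inequality of Erdélyi, Magnus and Nevai (1994), in the following special case. If $J_j$ are the orthonormal polynomials for the weight $(1-x^2)^\alpha$ on $[-1,1]$, with $\alpha\ge0$, then
$$(1-x^2)^{\alpha+1/2}J_j(x)^2\le\frac{2e}\pi\,(2+\sqrt2\,\alpha)\qquad\text{for all }j\ge0,\ |x|\le1.$$

The functions $Y_k(t)=\sqrt{N_k}P_k(\cos t)$ are orthonormal in $L^2(\omega)$ and satisfy $(\omega Y_k')'=-\gamma_k\omega Y_k$. Integrating over $[0,r]$ gives
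$$a_k=\frac{\omega(r)}{\gamma_k}\cdot\frac{\omega(r)Y_k'(r)^2}{\gamma_k}.$$
Integration by parts shows that the functions $Y_k'/\sqrt{\gamma_k}$, $k\ge1$, are also orthonormal in $L^2(\omega)$. Each is $\sin t$ times a polynomial of degree $k-1$ in $x=\cos t$. Therefore
$$\frac{\omega(t)Y_k'(t)^2}{\gamma_k}=(1-x^2)^{(d+1)/2}J_{k-1}(x)^2$$
with $\alpha=d/2$. The right side is at most $Cd$. ∎

### C.5. Lemma 5 and its proof

**Lemma 5.** *For $l>k\ge0$, we have $M_l/M_k\ge1+d(l-k)/l$. Consequently, $N_k\ge M_kd/(k+d)$. If $d\ge14$ and $K\ge1$, then also*
$$\sum_{k=1}^K\frac{N_k}{\gamma_k}\le\frac{8M_K}{\gamma_K}.$$

*Proof.* When $j-1$ is replaced by $j$, each of the two binomial coefficients in $M_{j-1}$ grows by a factor of at least $1+d/j$. Thus $M_l/M_k\ge(1+d/l)^{l-k}$, and Bernoulli's inequality gives the first assertion. The second follows from $N_k=M_k-M_{k-1}$.

For the last assertion, let $K_j=\lfloor2^{-j}K\rfloor$. If $K_j\ge1$, the first assertion gives
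$$M_{K_j}\le(1+d/2)^{-j}M_K\le8^{-j}M_K.$$
For $K_{j+1}<k\le K_j$, we have $\gamma_K/\gamma_k\le(K/k)^2\le4^{j+1}$. Summing over these blocks gives the constant $\sum_{j\ge0}4^{j+1}8^{-j}=8$. ∎
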